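\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathscr T}
\newcommand{\Sym}{\mathbf S}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sP}{\mathsf P}
\newcommand{\sm}{\mathsf m}
\newcommand{\sfc}{\mathsf c}
\newcommand{\bb}{\mathbf b}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
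\newcommand{\End}{\operatorname{End}}
\newcommand{\step}[1]{\medskip\noindent{\sf Step #1.}}

\title[Arbitrary electrostriction in elasto-dielectrics]{Arbitrary electrostriction
in elasto-dielectric composites and the sharp contrast threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much electrostriction a composite can draw from its geometry alone. Let
$\kappa$ and $\Lambda$ be the ellipticity ratios of the dielectric and elastic equations.
We prove that the homogenized electrostriction tensor is bounded over all microstructures
exactly when $2/\sqrt\kappa+1/\sqrt\Lambda>1$. In that range the coupled system
homogenizes with no assumption on the geometry. For two isotropic phases with distinct bulk
moduli in three dimensions, we prove an alternative: either that tensor is bounded, or
suspensions of uncharged spheres approximate every tensor, at arbitrarily small volume
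fraction. The first case holds whenever $\kappa\le4$. The second holds whenever $\kappa>4$
and the shear moduli are far enough apart.
\end{abstract}

\maketitle

\section{Introduction}

Soft dielectrics deform under an electric field, but useful strains require fields close to
breakdown. Fillers have long been added to them in the hope of lowering the voltage, and
some particulate composites respond far more strongly than their matrix although they
contain little filler \cite{Huang}. The permittivity and the stiffness of an uncharged
composite are confined by those of its constituents. We know of no comparable statement
for electrostriction, which is the property that one actually wants to improve.

Two mechanisms of enhancement have been put forward. Tian, Tevet-Deree, deBotton and
Bhattacharya \cite{TTBB} derived the cell formula for the homogenized electrostriction
under an a priori $L^4$ bound on the electric field. They found that sequential laminates
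amplify the coupling by many orders of magnitude, with a gain that grows with the contrast
and the rank; see also \cite{Rudykh,Gei}. The idea that fluctuations of the field may
produce an unlimited gain is theirs. The other mechanism involves space charges
\cite{LLP}. It was analyzed by Francfort, Gloria and Lopez-Pamies \cite{FGLP}, who proved
homogenization for periodic or suitably random arrays of smooth inclusions and obtained a
large dilute enhancement from active charges. Nonlinear and high-contrast periodic variants
are treated in \cite{DGJ1,DGJ2}.

This study determines when geometry alone suffices for unlimited enhancement, and which
tensors it then produces. As in those works, strains are small and electric fields are
moderate. In a bounded domain $\Om\subset\R^N$, $N\ge2$, the potential $\ph^\delta$ and the
displacement $u^\delta$ solve
\begin{equation}\label{eq.system}
\left\{\begin{array}{l}
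\dvg\e^\delta\nabla\ph^\delta=f\dvg\tau^\delta,\\[1mm]
\dvg\big[L^\delta\nabla u^\delta+M^\delta(\nabla\ph^\delta\otimes\nabla\ph^\delta)\big]=0,\\[1mm]
\ph^\delta=\phi,\quad u^\delta=0\quad\mbox{on }\partial\Om .
\end{array}\right.
\end{equation}
The permittivity $\e^\delta$ takes values in the space $\Sym$ of symmetric matrices. The
elasticity $L^\delta$ and the electrostriction $M^\delta$ take values in $\End(\Sym)$, and
$L^\delta$ is symmetric and extended by $0$ to skew matrices. The field $\tau^\delta$ is
bounded and tends weakly to $0$. It accounts for the charges
$\delta^{-1}g(x/\delta)f(x)$ of \cite{FGLP}, and it is set to $0$ after Section
\ref{sec.hom}.

We measure the elastic contrast as the ellipticity ratio of a system for the full gradient.
Fix a constant $t_0$ and set $TB:=t_0((\tr B)I-B^T)$. Since $\dvg T\nabla u=0$ for every
$u$, adding $T$ to $L$ leaves the equations unchanged. We say that $(\e,L,M)$ belongs to
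$\mathcal C(\kappa,\Lambda)$ if, almost everywhere,
\begin{equation}\label{eq.class}
|E|^2\le\e E\cdot E\le\kappa|E|^2,\qquad
|B|^2\le(L+T)B\cdot B\le\Lambda|B|^2,\qquad |M|\le1
\end{equation}
for all $E\in\R^N$ and $B\in\R^{N\times N}$. Up to a choice of units this covers all
bounded, uniformly positive coefficients. Indeed, if $2\le L\le2\beta$ on $\Sym$, one may
take $t_0=1$ and $\Lambda=2\beta+N-1$.

Our first aim is to locate the limit of validity of any bound. The answer is the condition
\begin{equation}\label{eq.threshold}
\frac2{\sqrt\kappa}+\frac1{\sqrt\Lambda}>1 .
\end{equation}
Under \eqref{eq.threshold}, every sequence in $\mathcal C(\kappa,\Lambda)$ has a subsequence
along which \eqref{eq.system} homogenizes, with bounded effective coefficients. Neither
periodicity nor smooth interfaces are needed (Theorem \ref{thm.hom}). Moreover, a volume
fraction $\theta$ of filler changes the electrostriction by $O(\theta)$. When
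\eqref{eq.threshold} fails, even by equality, no bound exists (Theorem \ref{thm.sharp}).

Our second and main aim is to describe what replaces the bound. Consider two isotropic
phases in $\R^3$ with distinct bulk moduli, at least one of which is electrostrictive.
Theorem \ref{thm.main} states that, unless the homogenized electrostriction is bounded,
it is \emph{completely arbitrary}. Every element of the $36$-dimensional space
$\End(\Sym)$ is then approximated by suspensions of uncharged spheres, jointly with any
attainable volume fraction, permittivity and stiffness. This happens as soon as
\begin{equation}\label{eq.super}
\frac2{\sqrt\kappa}+\frac1{\sqrt\varrho}<1,
\end{equation}
where $\kappa\ge1$ is the ratio of the permittivities and $\varrho\ge1$ that of the shear
moduli. A vanishing amount of filler can thus magnify the response at will, reverse its
sign, or make a given voltage produce nearly any displacement (Corollary \ref{cor.shape}).
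For a given isotropic pair, a gap remains between \eqref{eq.threshold} and
\eqref{eq.super}. It closes at $\kappa=4$ as $\varrho\to\infty$. For $\varrho\ge10^4$, the
electrostriction is bounded if $\kappa\le4$ and arbitrary if $\kappa\ge4.1$.

The bounds rest on the optimal form of Meyers' estimate, given in Section \ref{sec.est}.
The amplification uses a laminate devised by Milton \cite{Milton} and analyzed by Faraco
\cite{Faraco}, which turns out to concentrate the strain along with the electric field.
Because electrostriction is not continuous under $H$-convergence, the passage from
laminates to actual microstructures needs an argument, which occupies Section
\ref{sec.lam}. The main new point, in Section \ref{sec.iso}, is that nested thin layers act
on the electric field and on the strain through the full group $SL(3)\times SL(6)$. The
two fields can therefore be steered independently. The joint use of lamination and of
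representations of $SO(3)$ is borrowed from the theory of exact relations \cite{GMS}.

As for notation, $\T$ is the unit torus, $(\vec e_j)$ the canonical basis, and $a\odot b$
the symmetric part of $a\otimes b$. Matrices carry the Euclidean inner product, tensors
acting on them carry the operator norm, and the divergence acts on rows. The constant $C$
never depends on the microstructure, unless that microstructure has been fixed.

\section{Sharp estimates for the fields}\label{sec.est}

Let $\Gamma$ be the orthogonal projection of $L^2(\T;\R^{d\times N})$ onto gradients, and
let $\cS:=2\Gamma-I$. The operator $\cS$ is a self-adjoint isometry.

The next inequality was conjectured for $d=1$ in \cite{IS}. For $N=2$ and $d=1$ it is
Iwaniec's conjecture, proved in \cite{Aetal}. We use it only as a tool and claim no
priority for it. We include a proof because we need all $N$ and $d$. The proof combines a
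decomposition going back to Brezis and Strauss \cite{BS}, which is applied to sharp
weak-type bounds in \cite{BSD}, with Burkholder's functions \cite{Burk} and the integral
identity relating them \cite{BMS}.

\begin{lemma}\label{lem.S}
For $1<s<\infty$, $\|\cS F\|_{L^s}\le\max\{s-1,(s-1)^{-1}\}\|F\|_{L^s}$.
\end{lemma}

\begin{proof}
By duality and density we may assume that $s<2$ and that $F$ is smooth. For $a,b\ge0$, set
$U(a,b):=b^2-a^2$ if $a+b\le1$, and $U(a,b):=1-2a$ otherwise. Then $U\le1-2a$ everywhere,
and $U\le b^2-a^2$ when $a\le1$.

\step1 We show that $\int_\T U(|F|,|\cS F|)\le0$. This is clear if $|\int_\T F|\ge1$.
Otherwise the convex functional $\int_\T(\frac12|\nabla v|^2+|v|-F\cdot v)$ is coercive on
$H^1(\T;\R^{d\times N})$. A minimizer satisfies
\[
F=g-\triangle v,\qquad|g|\le1,\qquad g=v/|v|\ \mbox{ on }O:=\{v\ne0\}.
\]
In particular $v\in H^2$, so that $\nabla^2v=0$ a.e.\ outside $O$. Since
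$\cS\triangle v=2\nabla\dvg v-\triangle v$, we have $F=g$ and $\cS F=\cS g$ a.e.\ outside
$O$. Test the equation with $v/(|v|^2+\eta^2)^{1/2}$. The gradient term is nonnegative, and
$\eta\to0$ gives $|O|\le\int_O|F|$. As $|g|=1$ on $O$,
\[
\int_\T U(|F|,|\cS F|)\le\int_{\T\setminus O}(|\cS g|^2-|g|^2)-|O|
\le\int_\T(|\cS g|^2-|g|^2)=0 .
\]

\step2 Direct integration gives
\[
\int_0^\infty t^{s-1}U\Big(\frac at,\frac bt\Big)dt
=\frac2{s(2-s)}\Big(b-\frac a{s-1}\Big)(a+b)^{s-1},
\]
the integral of the modulus being at most $C(a+b)^s$. Apply Step 1 to $F/t$ and integrate.
The lemma then follows from Burkholder's pointwise inequality \cite{Burk},
\[
b^s-\Big(\frac a{s-1}\Big)^s\le s^{2-s}\Big(b-\frac a{s-1}\Big)(a+b)^{s-1}.\qedhere
\]
\end{proof}

For scalar planar equations, the resulting exponent is that of \cite{Astala,LN}.

\begin{proposition}\label{prop.meyers}
Let $A$ be a measurable field of symmetric tensors on $\R^{d\times N}$ with
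$1\le A\le\Lambda$, and let
\begin{equation}\label{eq.range}
\Big|\frac1s-\frac12\Big|<\frac1{2\sqrt\Lambda}.
\end{equation}
For $h\in L^s$, the equation $\dvg(A\nabla w+h)=0$ has a solution in $W^{1,s}(\T)$, unique
up to constants, and $\|\nabla w\|_{L^s}\le C\|h\|_{L^s}$. If $\Om$ is of class $C^1$, the
same holds in $W^{1,s}_0(\Om)$. The constant depends on $A$ only through $\Lambda$.
\end{proposition}

\begin{proof}
Rescale so that $K^{-1}\le A\le K$ with $K=\sqrt\Lambda$. On $\T$, each $F\in L^s$ splits
uniquely as $F=\nabla w-J$ with $\dvg J=0$, and then $\cS F=\nabla w+J$. The relation
$J=A\nabla w+h$ reads
\[
F=(I+A)^{-1}(I-A)\,\cS F-2(I+A)^{-1}h .
\]
Here $|(I+A)^{-1}(I-A)|\le(K-1)/(K+1)$. By Lemma \ref{lem.S} and \eqref{eq.range}, the
right-hand side is a contraction on $L^s$.

On $\Om$, duality reduces the claim to an estimate of the $H^1_0$-solution for $s>2$. Cover
$\overline\Om$ by small balls. In a boundary ball, flatten $\partial\Om$ by a $C^1$ map whose
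gradient is so close to a rotation that \eqref{eq.range} holds for the new ellipticity
ratio. Then reflect $w$ oddly. The reflected tensor is conjugate to the original one by an
isometry, so it obeys the same bounds. After multiplication by a cut-off, $w$ solves an
equation on a torus. If $w\in W^{1,s_0}$, the terms created by the cut-off are controlled in
$W^{-1,s_1}$ for $1/s_1>1/s_0-1/N$. Starting from $s_0=2$, we reach $s$ in finitely many
steps.
\end{proof}

\section{Homogenization below the threshold}\label{sec.hom}

In this section \eqref{eq.threshold} holds and $\Om$ is of class $C^1$. Condition
\eqref{eq.threshold} says precisely that there exist $p,q>2$ with
\begin{equation}\label{eq.pq}
\frac1p>\frac12-\frac1{2\sqrt\kappa},\qquad\frac1q>\frac12-\frac1{2\sqrt\Lambda},\qquad
\frac2p+\frac1q<1 .
\end{equation}
We fix them and set $r:=q/(q-1)$, so that $2<2r<p$.

Let $(\e^\delta,L^\delta,M^\delta)$ be any sequence in $\mathcal C(\kappa,\Lambda)$. Let
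$|\tau^\delta|\le1$ with $\tau^\delta\weak0$, and let $f,\phi\in C^1(\overline\Om)$. By
Proposition \ref{prop.meyers}, $\ph^\delta$ is bounded in $W^{1,p}$. The electrostrictive
stress is thus bounded in $L^r$. By the same proposition, the elastic equation has a unique
solution $u^\delta\in W^{1,r}_0$, and this solution is bounded there.

We use the compactness and corrector theorems of $H$-convergence \cite{MT}. Along a
subsequence, $\e^\delta$ and $L^\delta+T$ $H$-converge to symmetric tensors $\e^h$ and
$L^h+T$ that obey \eqref{eq.class}. For $1\le j\le N$ and a constant matrix $B$, define
$\chi_j^\delta$ and $X_B^\delta$ in $H^1_0$ by
\[
\dvg\big[\e^\delta(\vec e_j+\nabla\chi_j^\delta)-\e^h\vec e_j\big]=0,\qquad
\dvg\big[L^\delta(B+\nabla X_B^\delta)-L^hB\big]=0 .
\]
These functions tend weakly to $0$, and so do the fields in brackets. In particular $L^h$
has symmetric values.

One more corrector accounts for the charges. Let $z$ be a weak limit point of the
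$H^1_0$-solutions of $\dvg(\e^\delta\nabla z^\delta-\tau^\delta)=0$, and let
$\chi_0^\delta\in H^1_0$ solve
\[
\dvg(\e^\delta\nabla\chi_0^\delta-\tau^\delta)=-\dvg\e^h\nabla z .
\]
After extraction, $\chi_0^\delta\weak0$ and $\e^\delta\nabla\chi_0^\delta-\tau^\delta$ has
a weak limit $-a$. The div-curl lemma gives
$(\e^\delta\nabla\chi^\delta_0-\tau^\delta)\cdot\nabla\chi_0^\delta\weak0$. Hence
$\limsup\|\zeta\nabla\chi_0^\delta\|_{L^2}\le\|\zeta\|_{L^2}$ for
$\zeta\in C_c^\infty(\Om)$, and therefore $|a|\le\kappa+1$.

Thus each corrector $\chi^\delta$ tends weakly to $0$ and has a divergence-free flux
$J^\delta=A^\delta\nabla\chi^\delta+h^\delta\weak0$. Here $|h^\delta|\le C$, and $A^\delta$
is $\e^\delta$ or $L^\delta+T$. For any exponent $s$ that Proposition \ref{prop.meyers}
allows for $A^\delta$,
\[
\dvg\big(A^\delta\nabla(\zeta\chi^\delta)+\zeta h^\delta\big)
=J^\delta\nabla\zeta+\dvg A^\delta(\chi^\delta\otimes\nabla\zeta)\longrightarrow0
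\quad\mbox{strongly in }W^{-1,s},
\]
and consequently
\begin{equation}\label{eq.loc}
\limsup_\delta\|\zeta\nabla\chi^\delta\|_{L^s}\le C\|\zeta\|_{L^s}.
\end{equation}

Set $E_0^\delta:=\nabla\chi_0^\delta$ and $E_j^\delta:=\vec e_j+\nabla\chi_j^\delta$. By
\eqref{eq.pq}, the products
\[
M^\delta(E_j^\delta\odot E_k^\delta)\cdot(B+\nabla X_B^\delta),\qquad0\le j,k\le N,
\]
are bounded in some $L^s$ with $s>1$. We extract once more so that they have weak limits
$m_{jk}\cdot B$, with $m_{jk}$ valued in $\Sym$. By \eqref{eq.loc},
$|\int\zeta^3m_{jk}|\le C\|\zeta\|_{L^{2r}}^2\|\zeta\|_{L^q}$. Letting $\zeta$ tend to the
indicator function of a ball shows that $|m_{jk}|\le C$. No extraction so far has involved
$f$ or $\phi$.

We now identify a weak limit point $(\ph,u)$ of the solutions. The product rule shows that
\[
\dvg\e^\delta\nabla(\ph^\delta-f\chi_0^\delta)\longrightarrow\dvg(af)
\quad\mbox{strongly in }H^{-1}.
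\]
Hence $\dvg(\e^h\nabla\ph-af)=0$. For $\Phi\in C_c^\infty(\Om;\R^N)$ and
$\Om'\Subset\Om$, the corrector theorem gives
\begin{equation}\label{eq.corr}
\limsup_\delta\Big\|\nabla\ph^\delta-fE_0^\delta-\sum_{j\ge1}\Phi_jE_j^\delta\Big\|_{L^2(\Om')}
\le C\|\nabla\ph-\Phi\|_{L^2(\Om)} .
\end{equation}
Let $\Phi\to\nabla\ph$ in $L^p$. By \eqref{eq.loc}, the same upper limit computed in $L^p$
stays bounded. By interpolation, the one computed in $L^{2r}$ tends to $0$. With
$\Psi:=(f,\partial_1\ph,\dots,\partial_N\ph)$, it follows that
\[
M^\delta(\nabla\ph^\delta\otimes\nabla\ph^\delta)\cdot(B+\nabla X_B^\delta)
\longrightarrow\sum_{j,k=0}^N\Psi_j\Psi_k\,m_{jk}\cdot B
\]
in the sense of distributions.

Finally, the total stress
$S^\delta:=L^\delta\nabla u^\delta+M^\delta(\nabla\ph^\delta\otimes\nabla\ph^\delta)$ is
divergence-free and has a weak limit point $S$ in $L^r$. The div-curl lemma with the
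conjugate exponents $r,q$ yields
\begin{equation}\label{eq.divcurl}
S^\delta\cdot(B+\nabla X_B^\delta)\weak S\cdot B,\qquad
\nabla u^\delta\cdot L^\delta(B+\nabla X_B^\delta)\weak\nabla u\cdot L^hB .
\end{equation}
Subtracting, $S=L^h\nabla u+\sum\Psi_j\Psi_km_{jk}$. The limit problem has a unique solution
by Proposition \ref{prop.meyers}, so that no further extraction is needed. This establishes
the compactness theorem below.

\begin{theorem}\label{thm.hom}
Assume \eqref{eq.threshold}, and let $(\e^\delta,L^\delta,M^\delta,\tau^\delta)$ be as
above. There are a subsequence and fields $\e^h,a,L^h,M^h,N^h,P^h$, bounded by a constant
depending only on $\kappa,\Lambda,\Om$, with the following property. For all
$f,\phi\in C^1(\overline\Om)$, the solution of \eqref{eq.system} converges weakly in
$W^{1,p}\times W^{1,r}_0$ to the unique solution in that space of
\[
\left\{\begin{array}{l}
\dvg(\e^h\nabla\ph-af)=0,\qquad\ph=\phi\mbox{ on }\partial\Om,\\[1mm]
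\dvg\big[L^h\nabla u+M^h(\nabla\ph\otimes\nabla\ph)+2fN^h\nabla\ph+f^2P^h\big]=0 .
\end{array}\right.
\]
\end{theorem}

From now on there are no charges, and it is convenient to treat both fields at once. We
view $\xi=(E,B)$ as a $(1+N)\times N$ matrix and set
\[
\sA\xi:=(\e E,(L+T)B),\qquad\sm(\xi):=M(E\otimes E)\cdot B .
\]
We identify $M$ with the cubic form $\sm$. For coefficients defined on $\T$, let
$\sP(y)\xi=\xi+\nabla w_\xi(y)$ solve the cell problem $\dvg\sA\sP\xi=0$. The homogenized
tensors of \cite{TTBB,FGLP} are
\begin{equation}\label{eq.cell}
\sA^h\xi=\int_\T\sA\sP\xi\,dy,\qquad\sm^h(\xi)=\int_\T\sm(\sP\xi)\,dy .
\end{equation}

\begin{proposition}\label{prop.dilute}
Assume \eqref{eq.threshold}. For periodic coefficients in $\mathcal C(\kappa,\Lambda)$, the
integrals \eqref{eq.cell} converge absolutely and $|M^h|\le C(N,\kappa,\Lambda)$. If the
coefficients equal a constant $(\e_1,L_1,M_1)\in\mathcal C(\kappa,\Lambda)$ outside a set
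of measure $\theta$, then $|M^h-M_1|\le C\theta$.
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{prop.meyers}, \eqref{eq.pq} and H\"older's
inequality. For the second, take $|\xi|=1$ and write the cell problem as
$\dvg(\sA\nabla w_\xi+(\sA-\sA_1)\xi)=0$. With $\nabla w_\xi=(E',B')$,
\[
\|\nabla w_\xi\|_{L^2}\le C\theta^{1/2},\qquad
\|E'\|_{L^{2r}}\le C\theta^{1/(2r)},\qquad\|B'\|_{L^q}\le C\theta^{1/q}.
\]
Expand $\int\sm(\xi+\nabla w_\xi)$ in powers of $\nabla w_\xi$. The term of degree $0$ is
$\sm_1(\xi)+O(\theta)$, and those of degrees $2$ and $3$ are $O(\theta)$. In the linear
term we may replace $\sm$ by $\sm-\sm_1$, because $\nabla w_\xi$ has zero mean. That term
is then $O(\theta)$ as well.
\end{proof}

\section{Suspensions, laminates and optimality of the threshold}\label{sec.lam}

Fix two homogeneous phases $(\sA_1,\sm_1)$ and $(\sA_2,\sm_2)$, with $\sA_1,\sA_2$ positive
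definite. A \emph{suspension} is a periodic microstructure in which phase $2$ occupies
finitely many balls of $\T$ with disjoint closures, of total volume $\theta$, and phase
$1$ occupies the rest.

We use repeatedly the estimate of Li and Nirenberg \cite{LiN}. If $\sA$ is uniformly
elliptic and constant on each of finitely many smooth subdomains, then solutions of
$\dvg\sA\nabla z=0$ in $B_2$ satisfy
\begin{equation}\label{eq.LN}
\|\nabla z\|_{L^\infty(B_1)}\le C\|\nabla z\|_{L^2(B_2)} .
\end{equation}
The constant depends only on the ellipticity bounds and on the number and the
$C^{1,\alpha}$ character of the subdomains. In particular $\sP$ is bounded for each
suspension, and \eqref{eq.cell} makes sense at any contrast.

A \emph{material} is a pair $(\bb,\sm)$, where $\bb=(\theta,\sA)$ is called its
\emph{base}. The two phases have bases $\bb_1=(0,\sA_1)$ and $\bb_2=(1,\sA_2)$. Materials
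are mixed by averaging $\theta$ and using \eqref{eq.cell}. We set
\[
\G:=\mbox{closure of }\{(\theta,\sA^h,\sm^h)\mbox{ of all suspensions}\}.
\]

\subsection{Reiteration}

Let $D$ be $\T$ or a smooth bounded domain. Let a smooth closed hypersurface contained in
$D$ divide it into open sets $O_i$. Fill each $O_i$ either with a pure phase, or with a
suspension of period $\delta\in\{1,\frac12,\frac13,\dots\}$ from which the balls within
distance $\delta$ of $\partial O_i$ are removed. The pieces that touch $\partial D$ are
filled with phase $1$.

Call $\sA^\delta$ the resulting tensor. In each $O_i$, let $\sA^0$ be the homogenized
tensor of the filling and $\sP^\delta$ its rescaled field $\sP(x/\delta)$. Let $z^\delta$
and $z^0$ solve $\dvg\sA^\delta\nabla z^\delta=0$ and $\dvg\sA^0\nabla z^0=0$. If $D=\T$,
they have periodic gradients with a common fixed mean. Otherwise they have common fixed
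smooth boundary values.

\begin{lemma}\label{lem.reit}
For every $s<\infty$, $\nabla z^\delta-\sP^\delta\nabla z^0\to0$ strongly in $L^s(D)$.
\end{lemma}

\begin{proof}
Since $H$-convergence is local, $\sA^\delta$ $H$-converges to $\sA^0$. The corrector theorem
gives the claim in $L^2_{\rm loc}(O_i)$. It holds in $L^2(D)$ because $|\nabla z^\delta|^2$
is equi-integrable by Meyers' estimate. It remains to bound $F:=|\nabla z^\delta|^2$ in
every $L^s$. We follow the method of Caffarelli and Peral \cite{CP}.

\step1 There is $C_0$ such that, for each $\eta>0$, some $R\ge1$ has the following
property. If $R\delta\le\ell\le1/4$, $B_{2\ell}(x)\subset D$ and
$\fint_{B_{2\ell}(x)}F\le\lambda$, then
\begin{equation}\label{eq.trunc}
\fint_{B_\ell(x)}\big(|\nabla z^\delta|-C_0\sqrt\lambda\big)_+^2\le\eta\lambda .
\end{equation}
Indeed, take any sequence of such balls with $\delta/\ell\to0$ and rescale it to
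$\ell=\lambda=1$. Along a subsequence, the rescaled hypersurface converges smoothly to a
magnified copy of itself, to a hyperplane, or to the empty set. The solutions converge
weakly, modulo constants, to a solution $z$ of the corresponding piecewise constant system.
By \eqref{eq.LN}, $|\nabla z|\le C$ on $B_1$, with $C$ independent of the sequence. As
above, the gradients differ from the rescaled $\sP^\delta$ times $\nabla z$ by a term that
tends to $0$ in $L^2(B_1)$. With $C_0:=C\sup|\sP^\delta|$, the left-hand side of
\eqref{eq.trunc} therefore tends to $0$.

\step2 Extend $F$ by $0$ outside $D$ and set
$F^*(x):=\sup_{\ell\ge R\delta}\fint_{B_\ell(x)}F$. Uniformly in $\delta$, $F$ is bounded in
$L^1$, and is bounded pointwise near $\partial D$. So there is $\lambda_0$ such that every
ball on which $F$ has mean at least $\lambda_0$ has radius less than $1/100$, and has its
tenfold dilate inside $D$.

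Let $\lambda\ge\lambda_0$. To each $x$ with $F^*(x)>\lambda$ attach the largest ball
centered at $x$ on which $F$ has mean $\lambda$. Its radius is at least $R\delta$. Vitali's
lemma selects disjoint balls $B^i$ among these, such that each attached ball lies in some
$5B^i$. By maximality $\fint_{10B^i}F\le\lambda$, so that \eqref{eq.trunc} holds on $5B^i$.

Set $C_1:=2C_0^2+2$. If $F^*(x)>C_1\lambda$, then
$(|\nabla z^\delta|-C_0\sqrt\lambda)_+^2$ has mean larger than $\lambda$ on a ball centered
at $x$ and contained in some $5B^i$. The weak-type maximal inequality gives
\[
|\{F^*>C_1\lambda\}|\le C\eta\sum_i|B^i|\le C\eta\,|\{F^*\ge2^{-N}\lambda\}| .
\]
Multiply by $\lambda^{s-1}$ and integrate over $\lambda\ge\lambda_0$. The integrals are
finite because $F^*$ is bounded for fixed $\delta$. For $\eta$ small in terms of $s$, the
right-hand side is absorbed up to a constant. Thus $F^*$ is bounded in $L^s(D)$ uniformly
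in $\delta$.

\step3 At scale $\delta$ the interfaces have bounded geometry. Hence \eqref{eq.LN} gives
$F\le CR^NF^*$ away from $\partial D$, which completes the proof.
\end{proof}

\begin{proposition}\label{prop.G}
The set $\G$ contains both phases. It contains every periodic mixture of its own elements
with smooth interfaces, and every simple laminate of two of its elements.
\end{proposition}

\begin{proof}
Consider a smooth partition of $\T$ in which each piece is filled with an element of $\G$
or is a ball of phase $2$. For this fixed partition, $\sP$ depends continuously in $L^2$ on
the constituents and is bounded by \eqref{eq.LN}. The mixture therefore depends
continuously on them, and we may assume that the elements of $\G$ come from suspensions.
The microstructure of Lemma \ref{lem.reit} is then itself a suspension. By that lemma with
$s=3$, its homogenized material converges to that of the mixture, which thus lies in $\G$.

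Laminates with a rational normal are a special case, and the others follow by continuity.
Phase $1$ is the empty suspension.

To reach phase $2$, fix a ball of volume $v\in(0,1)$ in $\T$. Let $Z^0$ be phase $1$, and
let $Z^{n+1}\in\G$ be the mixture with phase $2$ in the ball and
$Z^n=(\theta^n,\sA^n,\sm^n)$ outside. Then $1-\theta^n=(1-v)^n$, so $\sA^n\to\sA_2$ by the
harmonic and arithmetic mean bounds. The field $\sP$ at stage $n$ thus tends to the
identity in $L^2$, and in $L^3$ by \eqref{eq.LN}. Consequently
\[
\sm^{n+1}-\sm_2=(1-v)(\sm^n-\sm_2)+o(1)(1+|\sm^n|),
\]
and $\sm^n\to\sm_2$.
\end{proof}

We recall the lamination rule. Across a plane with unit normal $n$ between two bases $\bb$
and $\bb'$, constant fields $\xi$ and $\xi'$ are related by
\begin{equation}\label{eq.jump}
\xi'-\xi\in\R^{1+N}\otimes n,\qquad(\sA'\xi'-\sA\xi)n=0 .
\end{equation}
This defines a linear map $\xi'=\cA(\bb',\bb,n)\xi$, which is continuous in its arguments
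and has inverse $\cA(\bb,\bb',n)$. Since $T(a\otimes n)n=0$, the elastic part of
\eqref{eq.jump} is the usual continuity of tractions. The laminate with a fraction $t$ of
the primed material satisfies
\begin{equation}\label{eq.lam}
\bar\xi=t\xi'+(1-t)\xi,\quad\sA^h\bar\xi=t\sA'\xi'+(1-t)\sA\xi,\quad
\sm^h(\bar\xi)=t\,\sm'(\xi')+(1-t)\,\sm(\xi).
\end{equation}
By ellipticity, each of $\xi,\xi',\bar\xi$ determines the other two.

\subsection{The staircase}

Start from a core material in $\G$. Laminate it with a fraction $t$ of one phase, with
normal $\vec e_1$. Laminate the result with a fraction $t$ of the other phase, with normal
$\vec e_2$. Repeat this double step $n$ times, with $t=\sigma/n$. All these materials lie
in $\G$, and the volume fraction of the core tends to $e^{-2\sigma}$ as $n\to\infty$.

Suppose that a scalar component of the field sees conductivities proportional to $K\ge1$
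and $1/K$. Suppose also that the better conductor is added in series (the flux is
continuous) and the other in parallel (the field is continuous). On the mean field $x$ and
the normalized mean flux $j$, the two operations act by
\[
x\mapsto(1-t)x+tj/K,\qquad\mbox{respectively}\qquad j\mapsto(1-t)j+tx/K .
\]
As $n\to\infty$, in whichever order they are performed, we obtain the flow of
$x'=-x+j/K$, $j'=-j+x/K$. If $x=1$ and $j=j_0>0$ in the core, then
\begin{equation}\label{eq.stair}
x(\sigma)=e^{-\sigma}\Big(\cosh\frac\sigma K+j_0\sinh\frac\sigma K\Big),\qquad
C^{-1}\le x(\sigma)\,e^{(1-1/K)\sigma}\le C .
\end{equation}

\begin{theorem}\label{thm.sharp}
Let $N\ge2$ and $\kappa,\Lambda\ge1$. The tensors $M^h$ of the periodic elements of
$\mathcal C(\kappa,\Lambda)$ are well defined and uniformly bounded if and only if
\eqref{eq.threshold} holds. Otherwise they are already unbounded among the suspensions of
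one fixed pair of phases.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{prop.dilute}. Assume now that
$\omega:=1-2/\sqrt\kappa-1/\sqrt\Lambda\ge0$. Take $t_0=1$, $\e_1=I$, $\e_2=\kappa I$, let
$M_1=M_2$ be the identity, and define $L_1,L_2$ by
\[
(L_2+T)B=\Lambda B^{\rm sym}+B^{\rm skew},\qquad
L_1B=L_2B-(\Lambda-1)B_{11}\,\vec e_1\otimes\vec e_1 .
\]
Both phases lie in $\mathcal C(\kappa,\Lambda)$. Build the staircase on a core of phase
$1$, adding phase $2$ with normal $\vec e_1$ and phase $1$ with normal $\vec e_2$.

Fields of the form $(x\,\vec e_1,\,y\,\vec e_1\otimes\vec e_1)$ have fluxes of the same form.
By \eqref{eq.jump}, $x$ and $y$ are both in series across $\vec e_1$ and in parallel across
$\vec e_2$. So \eqref{eq.stair} applies to $x$ with $K=\sqrt\kappa$ and to $y$ with
$K=\sqrt\Lambda$.

By \eqref{eq.lam}, the final cubic form evaluated at the final mean field is the average
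of $x^2y>0$ over all layers. The layer of phase $1$ added at step $i$ carries the mean
fields of that step and has final volume fraction $t(1-t)^{2(n-i)}$. Keeping only those
layers, we get
\[
\liminf_{n\to\infty}\ \sm^h(\vec e_1,\vec e_1\otimes\vec e_1)
\ge\int_0^\sigma e^{-2(\sigma-\sigma')}
\frac{x(\sigma')^2y(\sigma')}{x(\sigma)^2y(\sigma)}\,d\sigma'
\ge\frac1C\int_0^\sigma e^{\omega(\sigma-\sigma')}d\sigma'\ge\frac\sigma C .
\]
Since $\sigma$ is arbitrary, $\G$ is unbounded.
\end{proof}

\begin{remark}
The tensors $L_1\le L_2$ above are positive definite on $\Sym$ when $\Lambda>2N-3$. Only
diagonal strains need checking. For these, with $\Sigma:=\sum_{i\ge2}B_{ii}$, one has
$L_1B\cdot B=(B_{11}-\Sigma)^2+(\Lambda+1)\sum_{i\ge2}B_{ii}^2-2\Sigma^2$.
\hfill\P
\end{remark}

\section{The case of two isotropic phases}\label{sec.iso}

\subsection{Setting and main result}

Let $N=3$. Phase $i$ now has a scalar permittivity $\e_i>0$ and, for $e\in\Sym$,
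\[
L_ie=2\mu_ie+\lambda_i(\tr e)I,\qquad M_ie=m_i'e+m_i''(\tr e)I .
\]
The shear moduli $\mu_i$ and the bulk moduli $k_i:=\lambda_i+\frac23\mu_i$ are positive. We
assume that
\begin{equation}\label{hyp.iso}
k_1\ne k_2,\qquad(M_1,M_2)\ne(0,0).
\end{equation}
With $\pm$ marking the larger and the smaller of two values, we set
\[
\kappa:=\frac{\e_+}{\e_-},\qquad\varrho:=\frac{\mu_+}{\mu_-},\qquad
\Lambda:=\max\Big\{2\varrho-1,\ \frac{3k_+}{\mu_-}+2\Big\}.
\]
For $t_0=\mu_-$, the eigenvalues of $L_i+T$ are $\mu_-$, $2\mu_i-\mu_-$ and $3k_i+2\mu_-$.
Up to units, the phases therefore belong to $\mathcal C(\kappa,\Lambda)$.

Let $\G_0$ be the closure of the set of triples $(\theta,\e^h,L^h)$ of all measurable
periodic mixtures of the two phases. This is the classical $G$-closure of the uncoupled
problem, and it is compact. Measurable sets can be approximated in measure by smooth ones,
so the bases of the elements of $\G$ are dense in $\G_0$ by Proposition \ref{prop.G}.

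\begin{theorem}\label{thm.main}
Under assumption \eqref{hyp.iso}, exactly one of the following holds:
\begin{enumerate}
\item[(a)] $\G$ is compact;
\item[(b)] $\G=\G_0\times\End(\Sym)$.
\end{enumerate}
Case {\rm(a)} holds if $\varrho=1$ or if $2/\sqrt\kappa+1/\sqrt\Lambda>1$, in particular if
$\kappa\le4$. Case {\rm(b)} holds if $2/\sqrt\kappa+1/\sqrt\varrho<1$.
\end{theorem}

\begin{remark}
If $k_1=k_2$, the uniform strain $I$ solves the elastic cell problem. Then
$\tr M^h(E\otimes E)$ is controlled by the dielectric energy, and (b) is impossible.
\hfill\P
\end{remark}

\subsection{Steering the fields with thin layers}

The maps $\cA(\bb',\bb,n)$ act separately on $E$ and $B$, and they fix skew matrices, which
the cubic forms ignore. We therefore let them act on pairs $(E,e)\in\R^3\times\Sym$. Set
$\cA_n:=\cA(\bb_2,\bb_1,n)$, and let $G$ be the closed group generated by the maps
$\cA_{n'}^{-1}\cA_n$. Such a map gives the fields in a thin layer of phase $1$, lying
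inside a thin layer of phase $2$, itself inside phase $1$.

\begin{proposition}\label{prop.group}
If $\e_1\ne\e_2$, $\mu_1\ne\mu_2$ and $k_1\ne k_2$, then $G=SL(\R^3)\times SL(\Sym)$.
\end{proposition}

\begin{proof}
By isotropy the maps $\cA_n$ are conjugate to one another by rotations. Hence
$G\subset SL(\R^3)\times SL(\Sym)$, and the Lie algebra $\mathfrak g$ of $G$ is invariant
under conjugation by $SO(3)$. Exchanging the phases replaces $G$ by $\cA_nG\cA_n^{-1}$, so
we may assume that $\mu_1/\mu_2=\varrho>1$.

\step1 We compute one element of $\mathfrak g$. Write $\cA_{\vec e_3}=(A,\mathbb A)$. By
\eqref{eq.jump}, $A={\rm diag}(1,1,\e_1/\e_2)$. The map $\mathbb A$ preserves
$e_{11},e_{12},e_{22}$, multiplies $e_{13},e_{23}$ by $\varrho$, and
\[
(\mathbb Ae)_{33}=(1+\beta)e_{33}+\gamma\tr e,\qquad
\beta:=\frac{2(\mu_1-\mu_2)}{\lambda_2+2\mu_2},\quad
\gamma:=\frac{\lambda_1-\lambda_2}{\lambda_2+2\mu_2}.
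\]
Its inverse has the same form with the phases exchanged. We call $\beta'\ne0$ the
corresponding value of $\beta$. Since $\lambda_2+2\mu_2>\frac43\mu_2$ and $k_1\ne k_2$,
\begin{equation}\label{eq.beta}
\beta<\tfrac32(\varrho-1)<\varrho^2-1,\qquad\beta+3\gamma\ne0 .
\end{equation}

Let $X:=\vec e_3\otimes\vec e_1-\vec e_1\otimes\vec e_3$ and $\hat Xe:=Xe-eX$.
Differentiate $\cA_{\vec e_3}^{-1}\cA_n$ along $n=\exp(tX)\vec e_3$ at $t=0$. This gives
\[
Z:=(A^{-1}XA-X,\ Y-\hat X)\in\mathfrak g,\qquad Y:=\mathbb A^{-1}\hat X\mathbb A,
\]
and one computes
\begin{equation}\label{eq.Y}
\begin{aligned}
(Ye)_{12}&=-\varrho\,e_{23},&\qquad
(Ye)_{13}&=\varrho^{-1}\big(e_{11}-(1+\beta)e_{33}-\gamma\tr e\big),\\
(Ye)_{23}&=\varrho^{-1}e_{12},&\tr(Ye)&=2\varrho\beta'e_{13}.
\end{aligned}
\end{equation}

\step2 Let $V\subset\Sym$ be the five-dimensional space of trace-free matrices. We let
$\End(V)$ act by $0$ on $I$ and on $\R^3$, and we show that
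$\mathfrak{so}(V)\subset\mathfrak g$.

Denote by $V_l$ the irreducible representation of $SO(3)$ of dimension $2l+1$. Then
\[
\End(V)=V_0\oplus V_1\oplus V_2\oplus V_3\oplus V_4,\qquad
\mathfrak{so}(V)=V_1\oplus V_3,
\]
and $V_3,V_4$ occur nowhere else in $\End(\R^3)\oplus\End(\Sym)$. The sum
$V_0\oplus V_1\oplus V_2$ consists of the maps sending $e$ to the trace-free part of
$He+eH^T$, with $H\in\R^{3\times3}$. It contains $\hat X$.

For such a map, the coefficient of $e_{23}$ in the $(1,2)$ entry equals the coefficient of
$e_{33}$ in the $(1,3)$ entry, both being $H_{13}$. Here we use the coordinates
$e_{11},e_{33},e_{12},e_{13},e_{23}$ on $V$. For $Y$ those coefficients are $-\varrho$ and
$-(1+\beta)/\varrho$, which differ by \eqref{eq.beta}. So $Z$ has a nonzero component in
$V_3$ or in $V_4$. By invariance, $\mathfrak g$ contains $V_3$ or $V_4$.

In the second case it contains $V_3$ as well. To see this, complexify, and choose a weight
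basis of $V$ in which the lowering operator is $J=\sum_{i=1}^4\mathsf E_{i+1,i}$, where the
$\mathsf E_{ij}$ are the matrix units. The element $\mathsf E_{15}$ has weight $4$, so it
lies in $V_4$. The same is then true of
\[
({\rm ad}\,J)^5\mathsf E_{15}=5\mathsf E_{21}-10\mathsf E_{32}+10\mathsf E_{43}-5\mathsf E_{54}.
\]
The bracket of these two elements is $-5(\mathsf E_{14}+\mathsf E_{25})$. It is nonzero, it
has weight $3$, and it is skew because the elements of $V_4$ are symmetric. Hence it lies
in $V_3$.

The subalgebra generated by $V_3$ is normalized by $V_1$ and by $V_3$. It is thus a nonzero
ideal of the simple algebra $\mathfrak{so}(V)$, and the claim follows.

\step3 We now know that $\mathfrak g$ is an $\mathfrak{so}(V)$-module. The trace-free
symmetric endomorphisms of $V$ form an irreducible such module, which occurs once in
$\End(\R^3)\oplus\End(\Sym)$. The component of $Z$ in it is nonzero, by the left column of
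\eqref{eq.Y} and because $\varrho\ne\varrho^{-1}$. Hence
$\mathfrak{sl}(V)\subset\mathfrak g$.

As $\mathfrak{sl}(V)$-modules, ${\rm Hom}(\R I,V)$ and ${\rm Hom}(V,\R I)$ are irreducible
and not isomorphic, and each occurs once. The element $Z$ has a nonzero component in both,
since $(YI)_{13}=-(\beta+3\gamma)/\varrho\ne0$ and $\beta'\ne0$. Both therefore lie in
$\mathfrak g$, and with $\mathfrak{sl}(V)$ they generate $\mathfrak{sl}(\Sym)$.

It follows that $(A^{-1}XA-X,0)\in\mathfrak g$. This matrix is not skew, since
$\e_1\ne\e_2$. By invariance, $\mathfrak g$ contains all trace-free symmetric endomorphisms
of $\R^3$, and these generate $\mathfrak{sl}(\R^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
\step1 \emph{Sufficient conditions for} (a). Under \eqref{eq.threshold} we apply
Proposition \ref{prop.dilute}. If $\mu_1=\mu_2=\mu$, we use an observation of Hill
\cite{Hill}. The cell strain is $e=\bar e+\nabla^2\psi$, where the periodic function $\psi$
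is chosen so that $(\lambda+2\mu)\tr e$ is constant. Then $|\triangle\psi|\le C|\bar e|$,
and $e$ is bounded in every $L^q$ with $q<\infty$. The electric field is bounded in some
$L^p$ with $p>2$, so $M^h$ is bounded.

\step2 \emph{The alternative.} Suppose that $\G$ is unbounded. By Step 1, $\e_1\ne\e_2$ and
$\mu_1\ne\mu_2$. For $\bb\in\G_0$, let $\K_\bb$ be the closed cone of all limits
\[
\sfc=\lim_jt_j\sm^j,\qquad(\bb^j,\sm^j)\in\G,\quad\bb^j\to\bb,\quad t_j\searrow0 .
\]
Since $\G_0$ is compact, one of these cones is nonzero.

Let $(\bb,\sm)\in\G$ and $\sfc\in\K_{\bb'}$. Laminate $(\bb,\sm)$ with a fraction $t_j$ of
the $j$-th material in a sequence defining $\sfc$. Passing to the limit in \eqref{eq.lam},
we find that
\begin{equation}\label{eq.thin}
\big(\bb,\ \sm+\sfc\circ\cA(\bb',\bb,n)\big)\in\G\qquad\mbox{for every unit vector }n .
\end{equation}
As $\sfc$ may be multiplied by any positive number, $\sfc\circ\cA(\bb',\bb,n)\in\K_\bb$.
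Applying \eqref{eq.thin} twice with $\bb'=\bb$ shows in the same way that $\K_\bb$ is
convex.

Both phases belong to $\G$. Hence $\K:=\K_{\bb_1}$ is a nonzero closed convex cone.
Transporting it to $\bb_2$ and back, we see that it is stable under composition with each
$\cA_{n'}^{-1}\cA_n$. This family contains its inverses, so $\K$ is stable under $G$.

View $\K$ as a subset of $\End(\Sym)$. By Proposition \ref{prop.group} it is stable under
left multiplication by $SL(\Sym)$. The convex cone generated by $SL(\Sym)$ is
$\End(\Sym)$, since $SO(6)$ spans all matrices and contains $-I$. So $\K$ is a left ideal,
that is, the set of all maps vanishing on some proper subspace $W$ of $\Sym$. By
Proposition \ref{prop.group} again, $W$ is stable under $e\mapsto HeH^T$ for
$H\in SL(\R^3)$. This action is irreducible, so $W=\{0\}$ and $\K=\End(\Sym)$.

Now \eqref{eq.thin} with $\bb'=\bb_1$ shows that $\G$ contains $\{\bb\}\times\End(\Sym)$
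whenever $\bb$ is the base of an element of $\G$. Such bases are dense in $\G_0$ and $\G$
is closed, which proves (b).

\medskip
It remains to show that $\G$ is unbounded under \eqref{eq.super}. Note that $\kappa>1$ and
$\varrho>1$ in that case. Call $\sfc$ a \emph{gap} over $\bb$ if $\sfc=\sm-\sm'$ with
$(\bb,\sm)$ and $(\bb,\sm')$ in $\G$. Laminate a fraction $t$ of each of these two
materials with the same third one. By \eqref{eq.lam}, we obtain the new gap
\begin{equation}\label{eq.gap}
\bar\xi\mapsto t\,\sfc(\xi'),
\end{equation}
where $\xi'$ is the field in the layer with base $\bb$. We shall create a gap, steer it, and
amplify it.

\step3 \emph{Creating a gap.} Choose $i$ with $M_i\ne0$, and use the other phase as a core
carrying a field $\xi$. For $\alpha=1,2$, let $\xi+J_\alpha$ be the field in phase $i$ that
matches $\xi$ across a plane with normal $\vec e_\alpha$. Laminate the core with a fraction
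$1/3$ of phase $i$, with normal $\vec e_1$. Laminate the result with a fraction $1/2$ of
phase $i$, with normal $\vec e_2$. One checks with \eqref{eq.jump} that the fields are
\[
\xi,\qquad\xi+J_1,\qquad\xi+\tfrac13J_1+\tfrac23J_2,
\]
in the proportions $\frac13,\frac16,\frac12$. Set $\xi_*:=\xi+\frac12(J_1+J_2)$ and
$\Delta:=J_1-J_2$. The two fields in phase $i$ are $\xi_*+\Delta/2$ and $\xi_*-\Delta/6$,
and their weighted mean is $\xi_*$.

Exchanging the two normals changes only the sign of $\Delta$. The mean field and the mean
flux are unchanged, and so is the base. The cubic forms, evaluated at the mean field,
differ by
\[
2\big(\tfrac1{48}-\tfrac1{432}\big)\sm_i(\Delta)=\tfrac1{27}\sm_i(\Delta).
\]
Take $\xi=(\vec e_1,e)$ with $e$ diagonal and trace-free. The electric part of $\Delta$ is a
nonzero multiple of $\vec e_1$. Its elastic part is a fixed nonzero multiple of
${\rm diag}(e_{11},-e_{22},0)$. The first two diagonal entries of
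$M_i(\vec e_1\otimes\vec e_1)$ are $m_i'+m_i''$ and $m_i''$, which are not both $0$. So
$\sm_i(\Delta)\ne0$ for a suitable $e$, and we have a nonzero gap $\sfc$ over some base
$\bb'$.

\step4 \emph{Steering the gap.} Let $\alpha=1$ if the phase with the larger permittivity
also has the larger shear modulus, and $\alpha=2$ otherwise. Set
$\xi_0:=(\vec e_1,\vec e_\alpha\odot\vec e_3)$. The group $G$ is transitive on pairs of
nonzero fields. Hence there is a finite product $g$ of maps $\cA_{n'}^{-1}\cA_n$ such that
\[
\sfc_0:=\sfc\circ\cA(\bb',\bb_1,\vec e_1)\circ g\quad\mbox{satisfies}\quad\sfc_0(\xi_0)\ne0 .
\]
Insert the two materials of Step 3 as thin layers in phase $1$. Insert the results as thin
layers alternately in phases $2$ and $1$, with the normals that occur in $g$. By
\eqref{eq.gap}, small volume fractions give a base as close as we wish to $\bb_1$. Over it
lies a positive multiple of a form as close as we wish to $\sfc_0$, and this multiple is a
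gap.

Next we make the base orthotropic. The set $\G$ is invariant under coordinate reflections.
For $l=1,2,3$ in turn, laminate both materials in equal proportions, with normal
$\vec e_l$, with the image of the first one under $x_l\mapsto-x_l$. Each such operation
makes the base invariant under that reflection and keeps the earlier symmetries. The maps
$\bar\xi\mapsto\xi'$ involved tend to the identity as the base tends to $\bb_1$. We thus
obtain a gap $\sfc_1$ over an orthotropic base, with $\sfc_1(\xi_0)\ne0$.

\step5 \emph{Amplifying the gap.} Use these two materials as cores of the staircase, adding
the phase with the larger permittivity with normal $\vec e_1$. By orthotropy, $\vec e_1$ is
an eigenvector of the permittivity of the core, and $\vec e_\alpha\odot\vec e_3$ is an
eigenvector of its elasticity. Both eigenvalues are positive. If the core carries $\xi_0$,
all fields therefore have the form $(x\,\vec e_1,\,y\,\vec e_\alpha\odot\vec e_3)$.

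The component $x$ obeys \eqref{eq.stair} with $K=\sqrt\kappa$. The layers with normal
$\vec e_\alpha$ are made of the phase that is stiffer in shear, and the shear stress is
continuous across them. Across the other layers the shear strain is tangential, hence
continuous. So $y$ obeys \eqref{eq.stair} with $K=\sqrt\varrho$. By \eqref{eq.gap}, the
value at $\xi_0$ of the final gap tends, as $n\to\infty$, to a number of modulus
\[
\frac{e^{-2\sigma}\,|\sfc_1(\xi_0)|}{x(\sigma)^2\,y(\sigma)}
\ \ge\ \frac1C\exp\Big[\Big(1-\frac2{\sqrt\kappa}-\frac1{\sqrt\varrho}\Big)\sigma\Big].
\]
Under \eqref{eq.super} this tends to infinity with $\sigma$, so $\G$ is unbounded.
\end{proof}

\subsection{Enhancement by dilute uncharged spheres}

In case (b), $(0,\e_1,L_1,M)$ belongs to $\G$ for every $M\in\End(\Sym)$. Spheres of
arbitrarily small total volume can then approximate any electrostriction, while leaving
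the permittivity and the stiffness of the matrix almost unchanged. Varying the suspension
from place to place gives control of the shape of the body.

\begin{corollary}\label{cor.shape}
Assume \eqref{hyp.iso} and \eqref{eq.super}. Let $\Om\subset\R^3$ be smooth, bounded and
connected, and let $\phi$ be smooth and nonconstant on $\partial\Om$. For all
$u^*\in L^2(\Om;\R^3)$ and $\eta>0$, one can place in a matrix of phase $1$ finitely many
disjoint balls of phase $2$, of total volume less than $\eta$, so that the solution $u$ of
\eqref{eq.system} without charges satisfies $\|u-u^*\|_{L^2(\Om)}<\eta$.
\end{corollary}

\begin{proof}
We may assume that $u^*\in C_c^\infty(\Om;\R^3)$. The harmonic extension $\ph$ of $\phi$ has
$\nabla\ph\ne0$ a.e. By Vitali's covering theorem, there are finitely many balls
$O_i\Subset\Om$ with disjoint closures, and a field $M^0$ that is constant on each $O_i$
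and equal to $M_1$ elsewhere, for which
\[
\|M^0(\nabla\ph\otimes\nabla\ph)+L_1\nabla u^*\|_{L^2(\Om)}
\]
is as small as we wish. The displacement for the coefficients $(\e_1,L_1,M^0)$ is then
close to $u^*$ in $H^1$.

By Theorem \ref{thm.main}, the material in each $O_i$ is a limit of homogenized materials
of suspensions with $\theta\to0$. Along this approximation the electric field converges in
$L^2$ and is bounded by \eqref{eq.LN}. The displacement therefore converges in $H^1$.

Fix such suspensions and fill the $O_i$ with them at scale $\delta$. By Lemma
\ref{lem.reit} with $s=4$, the electric field may be replaced in the electrostrictive
stress by its corrector expansion, with an error that tends to $0$ in $L^2$. In particular
$u^\delta$ is bounded in $H^1_0$. The argument of \eqref{eq.divcurl}, used in each $O_i$
with the periodic correctors, identifies its weak limit as the displacement for the
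homogenized materials. The convergence is strong in $L^2$, and a small $\delta$ gives the
result.
\end{proof}

In particular, the compactness asserted by Theorem \ref{thm.hom} fails under
\eqref{eq.super}, even for spherical inclusions.

\begin{remark}
A large gain requires a large local field. By Proposition \ref{prop.meyers}, H\"older's
inequality and interpolation, a suspension in $\mathcal C(\kappa,\Lambda)$ with mean field
$\bar E$ and local field $E$ satisfies
\[
|M^h(\bar E\otimes\bar E)|\le C_\nu|\bar E|^\nu\,\|E\|_{L^\infty}^{2-\nu},\qquad
0<\nu<\min\Big\{2,\ \frac{1+\Lambda^{-1/2}}{1-\kappa^{-1/2}}\Big\}.
\]
Our results concern the coefficients of the model \eqref{eq.system}. The range of applied
fields in which that model is accurate shrinks as $M^h$ grows.
\hfill\P
\end{remark}

\end{document}
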